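\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\point}{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf \thesubsection.} }
\newcommand{\tpoint}[1]{\point{\em #1. ---} }
\newcommand{\epoint}[1]{\point{\em #1.} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\pagestyle{plain}
\title{Logarithmic foliations and secant varieties via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic foliations of $\PP^n$ with poles on $k$ hyperplanes form an irreducible component of the space of foliations if $n \geq 3$, and give a component of the center variety if $n=2$. We express the degree of this family, for all $n \geq 2$ and $k \geq 3$, in terms of degrees of secant varieties of Veronese varieties. In the plane we deduce closed formulas for the degree and the characteristic numbers, for every $k$.
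\end{abstract}
\maketitle
\tableofcontents

{\parskip=8pt

\section{Introduction}

A logarithmic foliation is one defined by a closed form $\sum \la_i \, dF_i/F_i$. Such foliations go back to Darboux. They fill out irreducible components of the space of codimension one foliations of $\PP^n$ for $n \geq 3$ (\cite{ca}, \cite{cgm}), and of the variety of plane polynomial differential equations with a center (\cite{mo}). The basic case is that in which the $F_i$ are linear. For quadratic equations in the plane, this is the Lotka-Volterra component.

The problem of finding the degrees of components of spaces of foliations was taken up by Cukierman, Pereira and Vainshtein, who treated several families of rational components (\cite{cpv}). The linear pullback components (\cite{fv}) and the exceptional component (\cite{rv}) followed. Among logarithmic components with at least three polar divisors, the only case we know in the literature is that of three hyperplanes, where Chehebar resolves the natural parametrization by successive blow-ups (\cite{ch}).

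We consider any number of hyperplanes. In the plane we solve the problem completely: Theorem \ref{plane} is a closed formula for the degree and the characteristic numbers. In arbitrary dimension, Theorem \ref{general} gives the degree in terms of the degrees of secant varieties of Veronese varieties.

The proof has two steps. We first show that the Hilbert scheme of points of the dual projective space resolves the parametrization for all $k$ at once. We then use torus localization to compare the resulting integrals with those computing secant degrees. In the plane, the latter are given by Lehn's formula (\cite{l}), proved by Marian, Oprea and Pandharipande and by Voisin (\cite{mop}, \cite{v}).

Localization was applied to secant varieties of Veronese surfaces by Ellingsrud and Str\o mme (\cite{es}). The device of factoring a generating series over the fixed points and taking its logarithm is familiar from \cite{gny} and \cite{gm}. For surfaces, mixed series like the one in Proposition \ref{compare} were studied by G\"ottsche and Kool (\cite{gk}); we derive what we need directly.

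In Section \ref{higher}, we explain what remains open when $n \geq 3$.

\section{Definitions and statement}

\point \label{notation}
We work over $\C$. Fix $n \geq 2$ and $k \geq 3$, and let $\PP^n$ be the space of lines in a vector space $V$. Identify $W_k = H^0(\PP^n, \Omega^1(k))$ with the space of polynomials $\om(x;v)$ on $V \times V$ that are homogeneous of degree $k-1$ in $x$, linear in $v$, and satisfy $\om(x;x)=0$. Foliations of degree $k-2$ are points of $\PP(W_k)$. Let $\cL^n_k \subset \PP(W_k)$ be the closure of the set of forms
\begin{equation} \label{form}
\om = \ell_1 \cdots \ell_k \sum_{i=1}^k \la_i \frac{d\ell_i}{\ell_i}, \qquad \sum \la_i = 0,
\end{equation}
where the $\ell_i \in V^*$ define distinct hyperplanes and the $\la_i$ are not all zero. Its dimension is $b = (n+1)k-2$ (Lemma \ref{birational}).

Let $p$, $q$, $r$ be non-negative integers with $2p+q+r=b$, where $p=0$ unless $n=2$. The {\em characteristic number} $N^n_k(p,q)$ is the number of foliations (\ref{form}) such that
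\begin{enumerate}
\item[(i)] $p$ given general lines are among the $\ell_i$,
\item[(ii)] $\ell_1 \cdots \ell_k$ vanishes at $q$ given general points, and
\item[(iii)] $\om$ vanishes on $r$ given general tangent vectors.
\end{enumerate}
These numbers are finite, and $N^n_k(0,0) = \deg \cL^n_k$ (Lemma \ref{enumerative}).

\point \label{secantdef}
For $j \geq 1$, consider the closure of the union of the spans of $j$ points on the $d$th Veronese embedding of $\PP^n$. For $d \geq 2j-1$ its degree is a polynomial $\sigma_j(d)$. Define rational numbers $c_{m,a}$ by
\begin{equation} \label{cdef}
\log \Big( 1 + \sum_{j \geq 1} \sigma_j(d) z^j \Big) = \sum_{m \geq 1} z^m \sum_{a=0}^{nm} \binom{(n+1)m-1}{a} c_{m,a} \, d^a .
\end{equation}
(The proof of Proposition \ref{compare} shows that the left side has this form.) We write $[z^k]f$ for the coefficient of $z^k$ in $f$.

\tpoint{Theorem} \label{general}
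{\em For all $n \geq 2$ and $k \geq 3$,
$$
N^n_k(0,q) = [z^k] \; \partial_\al^{\,q} (1+\partial_\al)^r \exp \Big( \sum_{m,a} c_{m,a} \frac{(m\al)^a}{a!} z^m \Big) \Big|_{\al=0} .
$$}

\tpoint{Theorem} \label{plane}
{\em Let $\langle \, \cdot \, \rangle : \Q[w,\xi] \to \Q[w]$ be the $\Q[w]$-linear map that kills odd powers of $\xi$ and sends $\xi^{2a}$ to $\frac{(2a)!}{2^a a!} w^a(1-w)^{2a}$. For all $k \geq 3$,
$$
N^2_k(p,q) = [w^k] \; \frac{(1-w^2)^{11}}{(1-w)^{4k}} (w-w^2+w^3)^p \Big\langle (3w^2+\xi)^q \big( (1-2w)^2+\xi \big)^r \Big\rangle .
$$
In particular, the degree of $\cL^2_k$ is
\begin{equation} \label{degree}
\sum_{a=0}^k \frac{(3k-2)!}{2^a \, a! \, (3k-2-2a)!} \; [w^{k-a}] \, (1+w)^{11} (1-w)^{11-4k+2a} (1-2w)^{6k-4-4a} .
\end{equation}}

Three values can be confirmed directly. A general foliation of degree one comes from a $3 \times 3$ matrix $A$, and is logarithmic with polar triangle $\det(x,Ax,A^2x)=0$. Thus $N^2_3(0,0)=1$ and $N^2_3(0,1)=3$. The quadratic foliations preserving the coordinate triangle are given by $\dot x_i = x_i \sum_{j \neq i} a_{ij} x_j$, and the logarithmic ones form the hypersurface $a_{12}a_{23}a_{31} + a_{21}a_{32}a_{13}=0$. Thus $N^2_4(3,0)=3$. All three agree with the theorem.

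\epoint{Application: The center variety} \label{center}
Polynomial $1$-forms of degree at most $k-2$ on $\C^2$ are the same as elements of $W_k$ leaving the line at infinity invariant. Among them, the forms $f_1 \cdots f_{k-1} \sum \la_i \, df_i/f_i$, with $f_i$ affine linear and $\la_i$ arbitrary, are dense in a component of the center variety (\cite{mo}). The degree of this component is $N^2_k(1,0)$ (Section \ref{affine}). The first values are as follows.
$$
\begin{array}{c|cccc}
k & 3 & 4 & 5 & 6 \\ \hline
\deg \cL^2_k & 1 & 60 & 3732 & 269955 \\
N^2_k(1,0) & 1 & 25 & 870 & 40929
\end{array}
$$
For example, the quadratic Lotka-Volterra component has degree $25$ in $\PP^{11}$.

\epoint{Application: Growth of the degree}
The term $a=k$ of (\ref{degree}) is the B\'ezout number, the degree one would predict if the multilinear parametrization (\ref{form}) had no base points. In the limit, a fixed proportion of it survives:
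$$
\deg \cL^2_k \; \sim \; e^{-4} \, \frac{(3k-2)!}{2^k \, k! \, (k-2)!} \qquad (k \to \infty).
$$
Indeed, the ratio of the term $a=k-j$ to the term $a=k$ is
$$
\frac{2^j \, k! \, (k-2)!}{(k-j)! \, (k-2+2j)!} \cdot [w^j] \, (1+w)^{11} (1-w)^{11-2k-2j} (1-2w)^{2k-4+4j}.
$$
For fixed $j$ the two factors are asymptotic to $(2/k)^j$ and $(-2k)^j/j!$. For all $j \leq k$ they are bounded in absolute value by $(2k/(k-1)^2)^j$ and $(Ck)^j/j!$ for a constant $C$, since the exponents are $O(k)$. By dominated convergence, the sum of the ratios tends to $\sum (-4)^j/j!$.

\section{Logarithmic forms and the Hilbert scheme}

\point \label{hilb}
Let $S = \PP(V^*)$ be the space of hyperplanes, so $H^0(S,\oh(1)) = V$, and let $h = c_1(\oh(1))$. Let $X=X_k$ be the closure, in the Hilbert scheme of $S$, of the locus of $k$ distinct points, with its reduced structure. It is an irreducible projective variety of dimension $nk$. If $n=2$, it is the whole Hilbert scheme and is nonsingular (\cite{fo}).

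Let $\cZ \subset X \times S$ be the universal subscheme. A line bundle $L$ on $S$ gives a rank $k$ bundle $L^{[k]}$ on $X$, with fiber $H^0(Z,L)$ at $Z$. Put
$$
\oh(H) = \det \oh(1)^{[k]} \otimes (\det \oh^{[k]})^{-1}.
$$
If $n=2$, let $P$ be the pushforward to $X$ of $h^2 \cap [\cZ]$, a class of codimension two.

Projective bundles parametrize lines, and $s(E) = 1/c(E)$ is the Segre class, as in \cite{fu}.

\tpoint{Lemma} \label{secant}
{\em If $j \geq 1$ and $d \geq 2j-1$, the secant variety of Section \ref{secantdef} has degree $\int_{X_j} s\big( (\oh(d)^{[j]})^\vee \big)$.}

{\em Proof.} This is the usual secant bundle argument. Subschemes of length at most $2j$ impose independent conditions on forms of degree $d$. So $(\oh(d)^{[j]})^\vee$ is a subbundle of the trivial bundle with fiber $H^0(S,\oh(d))^\vee$, and its projectivization maps onto the secant variety. Applying independence to $Z \cup Z'$, we see that the spans of $Z$ and $Z'$ meet in the span of $Z \cap Z'$. Hence a general point of the span of a reduced $Z$ lies in no other span, and the map is birational. \qed

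\epoint{The form attached to a subscheme}
Each $x \in V$ gives a multiplication map
$$
m_x : \oh^{[k]} \to \oh(1)^{[k]},
$$
depending linearly on $x$. Its determinant is a section of $\oh(H)$, whose value at $Z$ we denote by $F_Z(x)$. If $Z$ has length $k_i$ at $\ell_i$, then $F_Z$ is a nonzero multiple of $\prod \ell_i^{k_i}$.

The section $1$ of $\oh^{[k]}$ vanishes nowhere, so $K = (\oh^{[k]}/\oh)^\vee$ is a bundle of rank $k-1$. Its fiber consists of the functionals $\la$ on $H^0(\oh_Z)$ with $\la(1)=0$. Using the adjugate of $m_x$, define
$$
\om_{Z,\la}(x;v) = \la \big( \adj(m_x) \, m_v(1) \big).
$$
This has degree $k-1$ in $x$, is linear in $v$, and vanishes for $v=x$. We thus have a map of bundles
\begin{equation} \label{bundlemap}
K \to W_k \otimes \oh(H).
\end{equation}
If $F_Z(x) \neq 0$, the function $v/x : \ell \mapsto \ell(v)/\ell(x)$ is regular along $Z$, and
\begin{equation} \label{quotient}
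\om_{Z,\la}(x;v) = F_Z(x) \, \la(v/x).
\end{equation}
For reduced $Z$, this is the form (\ref{form}).

\tpoint{Lemma} \label{injective}
{\em The map (\ref{bundlemap}) is injective on every fiber.}

{\em Proof.} Choose a basis $e_0, \dots, e_n$ of $V$ with $F_Z(e_0) \neq 0$. Then $Z$ lies in the affine chart of $S$ with coordinates $y_i = e_i/e_0$. Suppose $\om_{Z,\la}=0$, and take $v=e_0$ and $x = e_0 - \sum_{i \geq 1} \epsilon_i e_i$ in (\ref{quotient}). We get
$$
\la \Big( \frac{1}{1-\epsilon_1 y_1 - \dots - \epsilon_n y_n} \Big) = 0
$$
for all small $\epsilon$. The Taylor coefficients in $\epsilon$ are positive multiples of the values of $\la$ on the monomials in $y$. These monomials span $H^0(\oh_Z)$, so $\la=0$. \qed

\point \label{phi}
Let $Y = \PP(K)$, an irreducible variety of dimension $b$, and let $\zeta_0 = c_1(\oh_Y(1))$. By Lemma \ref{injective} we have a morphism
$$
\varphi : Y \to \PP(W_k),
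$$
under which the hyperplane class pulls back to $\zeta = \zeta_0 + H$. Reduced subschemes are dense in $X$, so the image of $\varphi$ is $\cL^n_k$. In particular, every limit of forms (\ref{form}) is some $\om_{Z,\la}$.

The rational form $\om_{Z,\la}/F_Z$ is always closed, because the identity $F_Z \, d\om_{Z,\la} = dF_Z \wedge \om_{Z,\la}$ holds for reduced $Z$, hence for all $Z$.

We will also need a local normal form. Suppose the $\ell_i$ are in general position and the $\la_i$ are all nonzero. Near a general point of $\ell_i = \ell_j = 0$ there are analytic coordinates $u_1, \dots, u_n$ in which
\begin{equation} \label{normal}
\frac{\om_{Z,\la}}{F_Z} = \la_i \frac{du_1}{u_1} + \la_j \frac{du_2}{u_2}.
\end{equation}
(The remaining terms form a closed holomorphic form, which is absorbed by multiplying $u_1$ by a unit.)

\tpoint{Lemma} \label{birational}
{\em The morphism $\varphi : Y \to \cL^n_k$ is birational.}

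{\em Proof.} Take $(Z,\la)$ with the $\ell_i$ in general position, the $\la_i$ nonzero, and $\la_1/\la_2 \notin \Q$. As $k \geq 3$, such points are Zariski dense in $Y$. It therefore suffices to show that each is alone in its fiber.

Suppose $\varphi(Z',\la') = \varphi(Z,\la)$. Put $\eta = \om_{Z,\la}/F_Z$ and $R = F_Z/F_{Z'}$. Both $\eta$ and $R\eta$ are closed, so $dR \wedge \eta = 0$. In the coordinates (\ref{normal}) for $(i,j)=(1,2)$, this says that $R$ depends only on $u_1$ and $u_2$, and is killed by
$$
\delta = \la_2 u_1 \partial_{u_1} - \la_1 u_2 \partial_{u_2}.
$$
The monomials in $u_1$, $u_2$ are eigenvectors of $\delta$ with distinct eigenvalues. Order them by degree and then lexicographically. If $f$ and $g$ are nonzero power series with $f \, \delta g = g \, \delta f$, then comparing coefficients of the product of their lowest monomials shows that these two monomials coincide.

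Now write $R=f/g$, and choose a constant $c$ so that the lowest monomial of $g$ does not occur in $f-cg$. The last observation, applied to $f-cg$ and $g$, forces $f=cg$. Hence $F_{Z'}$ is proportional to $F_Z$. As $Z$ is reduced, $Z'=Z$, and then $\la'$ is proportional to $\la$ by Lemma \ref{injective}. \qed

\tpoint{Lemma} \label{enumerative}
{\em $N^n_k(p,q) = \int_Y P^p H^q \zeta^r$. In particular, $N^n_k(0,0) = \deg \cL^n_k$.}

{\em Proof.} Let $Y^\circ \subset Y$ be the set of points where the $\ell_i$ are in general position, the $\la_i$ are nonzero, and $\varphi$ is an isomorphism over a neighborhood of the image point in $\cL^n_k$. It is open, dense, nonsingular, and invariant under $\PGL(V)$.

Each condition of Section \ref{notation} defines an invariant incidence scheme $\Ga \subset Y \times B$. Here $B$ is the homogeneous space $S$, $\PP^n$ or $\PP(T\PP^n)$. The fiber of $\Ga$ over $(Z,\la)$ is respectively the scheme $Z$, the divisor $F_Z=0$, or the divisor $\om_{Z,\la}=0$. (The last is a divisor by Lemma \ref{injective}.) So $\Ga$ is flat over $Y$. By homogeneity it is also flat over $B$, and its fibers over $B$ have class $P$, $H$ or $\zeta$.

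We claim that the fibers of $\Ga$ over $Y^\circ$ are reduced. Only the third case needs an argument. That divisor has degree one on the fibers of $\PP(T\PP^n) \to \PP^n$, so a multiple component would lie over an irreducible hypersurface on which $\om_{Z,\la}$ vanishes. By (\ref{form}), the zeros of $\om_{Z,\la}$ on the hyperplane $\ell_1=0$ are the linear spaces $\ell_1=\ell_j=0$, so the hypersurface would contain one of them. But by (\ref{normal}), the zero set has codimension two near a general point of each. This proves the claim.

Let $\widetilde\Ga$ be the fiber product over $Y$ of the $p+q+r$ incidence schemes, and let $\widetilde B$ be the product of the corresponding spaces $B$. As $2p+q+r = \dim Y$, we have $\dim \widetilde\Ga = \dim \widetilde B$. The part of $\widetilde\Ga$ over $Y \setminus Y^\circ$ has smaller dimension, and the part over $Y^\circ$ is reduced. By generic smoothness, the fiber of $\widetilde\Ga$ over a general point of $\widetilde B$ is a finite reduced subscheme of $Y^\circ$. Thus the cycles representing $P$, $H$ and $\zeta$ meet transversely, and their intersection points correspond bijectively to the foliations being counted. The last assertion follows from Lemma \ref{birational}. \qed

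\point \label{affine}
Let $n=2$, and let $\Ga_\infty \subset Y$ be the fiber of the first incidence scheme over the line at infinity. By flatness over $Y$ and homogeneity, $\Ga_\infty \cap Y^\circ$ is reduced and dense in $\Ga_\infty$. So $\varphi_*[\Ga_\infty]$ is the fundamental class of the variety in Section \ref{center}, whose degree is therefore $\int_Y P \zeta^{b-2} = N^2_k(1,0)$.

\section{Localization}

\bpoint{Localization preliminaries} \label{prelim}
Let $\al$ and $\be$ be formal variables, with $\be=0$ unless $n=2$. For an integer $d$, set
$$
G_d(z;\al,\be) = \sum_{k \geq 0} z^k \int_{X_k} s\big( (\oh(d)^{[k]})^\vee \big) \, e^{\al H + \be P}.
$$
We have $s(K) = s((\oh^{[k]})^\vee)$. Expanding $\zeta^r = (\zeta_0+H)^r$ in Lemma \ref{enumerative} and pushing forward to $X$ gives
\begin{equation} \label{derivative}
N^n_k(p,q) = [z^k] \; \partial_\be^{\,p} \, \partial_\al^{\,q} (1+\partial_\al)^r \, G_0(z;\al,\be) \big|_{\al=\be=0}.
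\end{equation}
On the other hand, $G_d(z;0,0)$ records the secant degrees, by Lemma \ref{secant}. We will recover the first of these specializations from the second.

The diagonal torus $T$ acts on $S$ with fixed points $o_0, \dots, o_n$. Let $h_i$ be the weight of $\oh(1)$ at $o_i$. A fixed point of $X$ is a union $Z = Z_0 \sqcup \dots \sqcup Z_n$, where $Z_i$ is supported at $o_i$ and is defined by a monomial ideal $I_i$. Let $k_i$ be the length of $Z_i$. No weight of $\Hom(I_i, \oh/I_i)$ is zero, since distinct monomials have distinct weights. So no tangent weight of $X$ at $Z$ is zero.

In this situation the localization theorem takes the following form (\cite{br} Section 4). For a polynomial $\gamma$ in equivariant Chern classes (or any equivariant class, if $X$ is nonsingular),
$$
\int_X \gamma = \sum_Z e(Z) \, \gamma|_Z .
$$
The equivariant multiplicity $e(Z)$ is a homogeneous rational function of degree $-\dim X$ in the weights of $T$. It depends only on the tangent cone at $Z$ with its $T$-action, and it is multiplicative in products. When $n=2$, it is the inverse of the product of the tangent weights, and this is Bott's formula.

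Taking disjoint unions is an equivariant map from an open subset of $\prod X_{k_i}$ to $X_k$, \'etale at $(Z_0, \dots, Z_n)$. Hence $e(Z) = \prod e(Z_i)$.

The weights of $\oh(d)^{[k]}$ at $Z$ are $dh_i + \tau$, where $\tau$ runs over the weights of $H^0(\oh_{Z_i})$. Moreover
\begin{equation} \label{pure}
H|_Z = \sum k_i h_i, \qquad P|_Z = \sum k_i h_i^2.
\end{equation}
The first equality follows from the definition of $H$. The second holds because $\cZ$ is flat over $X$, so its class restricts to $\sum k_i [o_i]$ on $\{Z\} \times S$. What matters in (\ref{pure}) is that only the lengths $k_i$ appear.

\tpoint{Proposition} \label{compare}
{\em With $h$ regarded as a formal variable,
$$
\log G_d(z;\al,\be) = \sum_{m \geq 1} z^m \sum_{a=0}^{nm} c_{m,a} \; [h^a] \, \frac{e^{m(\al h + \be h^2)}}{(1-dh)^{(n+1)m-a}} .
$$}

{\em Proof.} For each $i$, form the series
$$
\Phi_i(z,u) = \sum_{Z_i} z^{k_i} \frac{e(Z_i)}{\prod_\tau (u - \tau)},
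$$
summed over the fixed points supported at $o_i$, of all lengths. Expand it in powers of $1/u$. The coefficient of $z^m$ is then a sum over $j \geq 0$ of $u^{-m-j}$ times a homogeneous rational function of degree $j-nm$. This shape is preserved under products, so
$$
\log \Phi_i(z,u) = \sum_{m \geq 1} \sum_{j \geq 0} \phi_{i,m,j} \, z^m u^{-m-j},
$$
with $\phi_{i,m,j}$ homogeneous of degree $j-nm$.

Let $G^T_d$ be defined like $G_d$, using equivariant integrals. By Section \ref{prelim},
$$
G^T_d = \prod_{i=0}^n \Phi_i \big( z e^{\al h_i + \be h_i^2}, \, 1 - d h_i \big),
$$
and therefore
\begin{equation} \label{logs}
\log G^T_d = \sum_{i,m,j} \phi_{i,m,j} \, z^m \, \frac{e^{m(\al h_i + \be h_i^2)}}{(1-dh_i)^{m+j}} .
\end{equation}
Here the coefficient of each power of $z$ is a series of homogeneous rational functions, with finitely many terms in each degree.

As $X_k$ is proper, the homogeneous parts of $G^T_d$ are polynomials in the weights, and the part of degree zero is $G_d$. So the homogeneous parts of $\log G^T_d$ are polynomials too, and its part of degree zero is $\log G_d$.

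On the right side of (\ref{logs}), a term $\phi_{i,m,j} h_i^a$ has degree zero exactly when $j=nm-a$. This gives the formula of the proposition, with
$$
c'_{m,a} = \sum_i \phi_{i,m,nm-a} \, h_i^a
$$
in place of $c_{m,a}$. The $c'_{m,a}$ do not depend on $d$, $\al$ or $\be$. They are rational numbers, because $m^a c'_{m,a}/a!$ is the coefficient of $z^m \al^a$ in $\log G_0(z;\al,0)$.

Finally, set $\al=\be=0$. As
$$
[h^a] \, (1-dh)^{a-(n+1)m} = \binom{(n+1)m-1}{a} d^a,
$$
the coefficients of $G_d(z;0,0)$ are polynomials in $d$. By Lemma \ref{secant} they are the $\sigma_j(d)$. Hence (\ref{cdef}) holds with $c_{m,a} = c'_{m,a}$. \qed

\bpoint{Proof of Theorem \ref{general}}
Set $d=\be=0$ in Proposition \ref{compare}, and substitute the result in (\ref{derivative}). \qed

\bpoint{Lehn's formula}
Let $L$ be a line bundle on a nonsingular projective surface $\Sigma$, with canonical class $K_\Sigma$ and $\chi = \chi(\oh_\Sigma)$. Put
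$$
\De = 1-4w+w^2, \qquad z = \frac{w(1-w)^4}{\De^3}.
$$
The theorem of \cite{mop} and \cite{v}, conjectured in \cite{l}, states that
$$
\sum_{k \geq 0} z^k \int_{\Sigma^{[k]}} s_{2k}(L^{[k]}) = \frac{(1+w)^{K_\Sigma^2-\chi} \, (1-w)^{(L-K_\Sigma)^2+3\chi}}{\De^{L(L-K_\Sigma)/2+\chi}} .
$$
(The variable used by Lehn is our $w/(1+w)$.) Dualizing a bundle does not change $s_{2k}$. So for $n=2$, which we assume for the rest of this section,
\begin{equation} \label{lehn}
G_d(z;0,0) = \frac{(1+w)^8 \, (1-w)^{d^2+6d+12}}{\De^{(d^2+3d+2)/2}} .
\end{equation}

Let $C_a = \sum_m c_{m,a} z^m$ (with $c_{m,a}=0$ for $a>2m$), and let $\theta = z \, \partial_z$. Logarithmic differentiation of $z$ gives
\begin{equation} \label{theta}
\theta = \frac{(1-w)\De}{(1+w)^3} \, w \, \partial_w .
\end{equation}

\tpoint{Lemma} \label{series}
{\em We have $C_a=0$ for $a>2$, and
$$
e^{C_0} = \frac{(1+w)^8(1-w)^{12}}{\De}, \qquad \theta C_1 = \frac{3w^2}{\De},
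$$
$$
\theta C_2 = \frac{w-w^2+w^3}{\De^2}, \qquad \theta^2 C_2 = \frac{w(1-w)^2}{\De^2}.
$$}

{\em Proof.} The logarithm of (\ref{lehn}) is quadratic in $d$, and the binomial coefficients in (\ref{cdef}) are nonzero. This gives the vanishing, the value of $C_0$, and the equations
\begin{align*}
(3\theta-1) C_1 &= 6 \log(1-w) - \tfrac32 \log \De, \\
(3\theta-1)(3\theta-2) C_2 &= 2\log(1-w) - \log \De .
\end{align*}
The operators $3\theta-1$ and $3\theta-2$ are injective on $\Q[[z]]$. So it is enough to check that the claimed values of $\theta C_1$ and $\theta C_2$ satisfy the equations obtained from these by applying $\theta$.

By (\ref{theta}), $\theta$ takes the right side of the first equation to $3w^2(5-w)/(1+w)^3$. On the other hand,
$$
(3\theta-1) \frac{3w^2}{\De} = \frac{3w^2 \big( 6(1-w)(1-2w) - (1+w)^3 \big)}{(1+w)^3 \De} = \frac{3w^2(5-w)}{(1+w)^3}.
$$

For the second equation, use the variable $t = w/\De$. Then
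$$
1+2t = \frac{(1-w)^2}{\De}, \qquad z = t(1+2t)^2, \qquad \theta = \frac{t(1+2t)}{1+6t} \, \partial_t .
$$
The right side is $\log(1+2t)$, and the claimed value of $\theta C_2$ is $t+3t^2$. Now $\theta(t+3t^2) = t+2t^2$, which is the claimed value of $\theta^2 C_2$. It follows that $(3\theta-2)(t+3t^2) = t$, and
$$
(3\theta-1) \, t = \frac{2t}{1+6t} = \theta \log(1+2t),
$$
as required. \qed

\bpoint{Proof of Theorem \ref{plane}}
By Proposition \ref{compare} and the vanishing in Lemma \ref{series},
$$
\log G_0(z;\al,\be) = C_0 + \al \, \theta C_1 + \frac{\al^2}{2} \, \theta^2 C_2 + \be \, \theta C_2 .
$$
Extend $\langle \, \cdot \, \rangle$ term by term to power series. By its definition,
$$
\langle e^{\al \xi/\De} \rangle = \exp \frac{\al^2 w(1-w)^2}{2\De^2} ,
$$
so Lemma \ref{series} gives
$$
G_0 = \frac{(1+w)^8(1-w)^{12}}{\De} \left\langle \exp \Big( \al \, \frac{3w^2+\xi}{\De} + \be \, \frac{w-w^2+w^3}{\De^2} \Big) \right\rangle .
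$$
Substitute this in (\ref{derivative}). As $\De + 3w^2 = (1-2w)^2$ and $2p+q+r=3k-2$, we find that $N^2_k(p,q)$ is the coefficient of $z^k$ in
$$
f = \frac{(1+w)^8(1-w)^{12}}{\De^{3k-1}} \, (w-w^2+w^3)^p \Big\langle (3w^2+\xi)^q \big( (1-2w)^2+\xi \big)^r \Big\rangle .
$$
Changing variables in the residue of $f \, dz/z^{k+1}$, using (\ref{theta}), we get
$$
[z^k] f = [w^k] \; f \cdot \frac{\De^{3k}}{(1-w)^{4k}} \cdot \frac{(1+w)^3}{(1-w)\De} .
$$
The powers of $\De$ cancel, leaving the formula of the theorem. For $p=q=0$, the binomial theorem turns it into (\ref{degree}). \qed

\section{What remains in higher dimension}
\label{higher}

For $n \geq 3$, Theorem \ref{general} falls short of a closed formula, because we know no analogue of Lehn's formula for the polynomials $\sigma_j(d)$.

For the characteristic numbers, this difficulty cannot be avoided. As $\zeta_0 = \zeta - H$, the numbers $N^n_k(0,q)$, for $0 \leq q \leq b$, determine the coefficient of $z^k$ in $G_0(z;\al,0)$. The coefficients of $z$ and $z^2$ are determined by $\sigma_1$ and $\sigma_2$, which are classical. By Proposition \ref{compare}, the characteristic numbers for at most $k$ hyperplanes therefore determine the $c_{m,a}$ for $m \leq k$, and hence $\sigma_1, \dots, \sigma_k$. In every dimension, then, finding these characteristic numbers is equivalent to finding the degrees of the secant varieties of sufficiently high Veronese embeddings.

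We have not treated poles along hypersurfaces of higher degree. Distinct hypersurfaces can satisfy multiplicative relations such as $F_3 = F_1F_2$. These give base points of the parametrization at which no two polar divisors collide, so a Hilbert scheme of points cannot resolve them.

}

\end{document}
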